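\documentclass[12pt, a4paper]{amsart}

\usepackage{amsmath, amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\DM}{\ensuremath{\mathtt{DM}}}
\newcommand{\CritG}{\ensuremath{\mathrm{C}_{\mathit{g}}}}
\newcommand{\CritB}{\ensuremath{\mathrm{C}_{\mathit{b}}}}

\begin{document}

\title{A Short Proof for Stable Secretaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ranked applicants arrive in random order and are assigned online to ranked
positions.
Babichenko, Emek, Feldman, Patt-Shamir, Peretz, and Smorodinsky proved that
one can keep a constant fraction of the positions, or of the applicants,
matched and out of all blocking pairs.
We give a short proof of their theorem that treats any numbers of positions
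and applicants directly.
For the applicants it uses only the weak law of large numbers, and for the
positions it counts runs in a sequence of fair coin tosses.
It also recovers their high-probability ratio of $1/5 - \epsilon$.
\end{abstract}

\maketitle

\section{Introduction}
In the classic \emph{secretary problem} (see \cite{F89} for its history), an
employer with one vacancy interviews applicants in random order and must
accept or reject each of them on the spot.
Babichenko et al.\ \cite{BEFPPS} asked what can be done when there are many
vacancies, some more attractive than others.
They judge an assignment by the \emph{blocking pairs} of Gale and Shapley
\cite{GS62}.
Their main positive theorem says that, up to a constant factor, an online
algorithm can satisfy as many positions, or as many applicants, as a stable
matching does.

Their proof passes through instances with equally many positions and
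applicants, and through algorithms that match everybody.
Such an algorithm may run out of suitable positions in three different ways,
and most of the work goes into showing that this is unlikely.
We show that this work can be avoided.

\subsection{The Model.}
We keep the terminology of \cite{BEFPPS}.
There are a set $G$ of \emph{girls} (positions) and a set $B$ of \emph{boys}
(applicants), both finite, nonempty, and totally ordered by a preference
$\succ$.
We read $x \succ y$ as ``$x$ is better than $y$,'' list the boys as
$b_{1} \succ b_{2} \succ \cdots \succ b_{|B|}$, and put
\[
n = \min \{ |G|, |B| \} \, .
\]
The decision maker \DM{}, who may toss coins, knows $|B|$ and the ordered set
$G$.
The boys arrive in uniformly random order.
When a boy arrives, \DM{} learns how he compares with the earlier ones, and
then irrevocably matches him to a \emph{free} (so far unmatched) girl or
leaves him unmatched.

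Everybody prefers any partner to none.
A girl and a boy who prefer each other to their final partners form a
\emph{blocking pair}, and an individual is \emph{satisfied} if he or she is
matched and belongs to no blocking pair.
So for a matched pair $(g, b)$:
\begin{itemize}
\item
$b$ is satisfied if and only if every girl better than $g$ is matched to a
boy better than $b$;
\item
$g$ is satisfied if and only if every boy better than $b$ is matched to a
girl better than $g$.
\end{itemize}
Criterion \CritG{} counts the satisfied girls and criterion \CritB{} counts
the satisfied boys.
A stable matching scores $n$ under both, and an algorithm approximates a
criterion within \emph{ratio} $\rho$ if its expected score is at least
$\rho n$.
An instance is \emph{balanced} if $|G| = |B|$, and an algorithm is
\emph{conservative} if it always matches $n$ pairs.

\subsection{Our Contribution.}
We reprove Theorem~3.1 of \cite{BEFPPS}: both criteria can be approximated
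within a constant ratio, for all $|G|$ and $|B|$.
Table~\ref{table:results} lists the guarantees.

As in \cite{BEFPPS}, a sample of the boys cuts the preference order into
\emph{gaps}, and we reserve a girl for each gap.
Two things can go wrong: a gap may supply no boy, or more than one.
The proof rests on the fact that each criterion suffers from only one of
these.
\begin{itemize}
\item
Satisfied \emph{boys} are not hurt when a surplus boy is discarded, but they
need the vacancies above them to be filled by better boys.
We group the gaps into a constant number of blocks and fill the vacancies of
each block with late arrivals from the previous block.
Any such boy suits any such vacancy, so we need only compare two counts.
\item
Satisfied \emph{girls} are not hurt by vacancies, but they need the surplus
boys to be matched to better girls.
We set aside the better half of the girls for this purpose.
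\end{itemize}
The proof needs no reduction to balanced instances, no passage to
conservative algorithms, no duality between the criteria, and no random walk.
The sharper statement \cite[Lemma~3.2]{BEFPPS}, on conservative algorithms in
balanced instances, follows in a few lines
(Section~\ref{section:balanced}).

\begin{table}
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
 & \CritG{} & \CritB{} \\ \hline
any instance
& $1 / (16 e)$ \ [\ref{lemma:girls}]
& $1/5 - o(1)$ \ [\ref{lemma:boys}] \\ \hline
balanced, conservative
& $1/5 - o(1)$ \ [\ref{corollary:balanced}]
& $1/5 - o(1)$ \ [\ref{corollary:balanced}] \\ \hline
\end{tabular}
\end{center}
\caption{\label{table:results}%
Ratios proved here, with statement numbers in brackets.
The ratio $1/(16e)$ holds in expectation for every $n$.
The others hold with probability $1 - o(1)$ as $n \to \infty$.}
\end{table}

\subsection{Related Work.}
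The closest work is \cite{BEFPPS} itself; our numbering and comparisons refer
to its arXiv version of May 2017.
We use none of its results, but we borrow several of its ideas.
The random coloring, the gaps, and the red, white, and yellow phases with an
offset between gaps and girls come from the proof of its Lemma~3.2.
Filtering the boys by the best member of a small sample, and aiming at the
worst girls while the better ones absorb the surplus, come from the proof of
its Lemma~2.3.
The order reversal in Section~\ref{section:balanced} is its Lemma~2.6.
What we add is the blockwise filling rule and the direct algorithm for the
girls, together with their analyses.
We do not revisit the results of \cite{BEFPPS} on satisfied pairs,
adversarial arrivals, or weights.

The random coloring is a discrete form of the independent arrival times used
for the secretary problem by Bruss \cite{B84}.
Assadi, Balkanski, and Paes Leme \cite{ABP18} also assign randomly arriving
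applicants to ranked positions, but their goal is to minimize the number of
inversions.

\section{Colors and Gaps}
\label{section:colors}
Both algorithms work in phases of random length.
We name the phases by colors.

\begin{observation} \label{observation:colors}
Fix a list of colors and a probability distribution over it.
Then \DM{} can color the boys upon arrival so that the color classes arrive in
the listed order, and the colors of $b_{1}, \dots, b_{|B|}$ are independent
with the given distribution.
\end{observation}
\begin{proof}
\DM{} draws $|B|$ independent colors in advance, sorts them according to the
list, and gives the $t$th one to the $t$th arrival.
The class sizes are distributed as under independent coloring.
Given the sizes, all colorings of $B$ with these sizes are equally likely,
because the arrival order is uniform.
The same is true under independent coloring.
\end{proof}

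One of the colors will be red.
For $j \geq 1$, \emph{gap} $j$ consists of the non-red boys who are worse than
exactly $j - 1$ red boys.
If $i < j$, then every boy of gap $i$ is better than every boy of gap $j$.
Once the red phase is over, \DM{} knows the gap of each boy who arrives.

\section{Maximizing the Number of Satisfied Individuals}
\label{section:individuals}

\begin{theorem}[Babichenko et al.\ \cite{BEFPPS}] \label{theorem:main}
There is a constant $\rho > 0$ such that, for all $|G|$ and $|B|$, each of
the criteria \CritG{} and \CritB{} can be approximated within ratio $\rho$.
\end{theorem}

For \CritG{} this is Lemma~\ref{lemma:girls} below.
For \CritB{} it follows from Lemma~\ref{lemma:boys} with $\epsilon = 1/10$,
which gives ratio $9/100$ when $n \geq n_{0}$.
When $n < n_{0}$, matching the first boy to the best girl satisfies him and
gives ratio at least $1 / n_{0}$.

\subsection{Satisfying Boys}

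\begin{lemma} \label{lemma:boys}
For every $\epsilon > 0$ there is an $n_{0}$ such that, in any instance with
$n \geq n_{0}$, \DM{} can satisfy at least $(1/5 - \epsilon) n$ boys with
probability at least $1 - \epsilon$.
\end{lemma}
\begin{proof}
Fix an integer $K \geq 20$ so large that
\begin{equation} \label{equation:K}
\left( \frac{3}{5} - \frac{1}{K} \right) \frac{K - 1}{3 K + 1}
> \frac{1}{5} - \epsilon \, ,
\end{equation}
and let $\ell = \lfloor n / (3 K + 1) \rfloor$.
Color the boys red, white, and yellow, in this order, with probabilities
$1/3$, $1/2$, and $1/6$.
Divide the first $K \ell$ gaps into \emph{blocks} $1, \dots, K$, each made of
$\ell$ consecutive gaps.
Name the $(K - 1) \ell$ best girls
$g_{\ell + 1} \succ \cdots \succ g_{K \ell}$,
and assign $g_{j}$ to the block of gap $j$.
Thus block $1$ has no girls.
The algorithm is as follows.
\begin{itemize}
\item
A white boy of gap $j$ takes $g_{j}$, if she exists and is free.
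\item
A yellow boy of block $t$ takes any free girl of block $t + 1$, if there is
one.
\item
All other boys stay unmatched.
\end{itemize}

For the analysis, extend $b_{1} \succ \cdots \succ b_{|B|}$ by infinitely many
worse, imaginary boys, colored independently in the same way.
The color patterns of the gaps are then independent and identically
distributed.
A gap together with the red boy who ends it has expected size $3$.
It contains no white boy with probability
$\frac{1/3}{1/3 + 1/2} = \frac{2}{5}$,
and its expected number of yellow boys is
$\frac{1/6}{1/3} = \frac{1}{2}$.
Let $E$ be the event that each of the $K$ blocks has
\begin{enumerate}
\item[(i)]
at most $(3 + 1/K) \ell$ boys, counting the red boys who end its gaps;
\item[(ii)]
at most $(2/5 + 1/K) \ell$ gaps with no white boy; and
\item[(iii)]
at least $(1/2 - 1/K) \ell$ yellow boys.
\end{enumerate}
Since $K$ is fixed, the weak law of large numbers gives $\Pr(E) \to 1$ as
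$n \to \infty$.
This probability depends on the instance only through $\ell$.

Suppose that $E$ occurs.
By (i), the blocks hold at most $(3K + 1) \ell \leq |B|$ boys, so none of
these boys is imaginary.
After the white phase, $g_{j}$ is free exactly when gap $j$ has no white boy.
By (ii), (iii), and $K \geq 20$, each block $t < K$ has at least as many
yellow boys as block $t + 1$ then has free girls.
Hence every named girl is eventually matched.

Now let $b$ be a white boy matched to $g_{j}$.
A girl better than $g_{j}$ is some $g_{i}$ with $i < j$.
Her partner is a white boy of gap $i$ or a yellow boy of the block before
hers.
In both cases his gap precedes gap $j$, so he is better than $b$.
Thus every matched white boy is satisfied.
By (ii), there are at least $(3/5 - 1/K)(K - 1) \ell$ of them, and by
\eqref{equation:K} this exceeds $(1/5 - \epsilon) n$ for large $n$.
\end{proof}

\subsection{Satisfying Girls}

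\begin{lemma} \label{lemma:girls}
In any instance, \DM{} can satisfy at least $n / (16 e)$ girls in expectation.
\end{lemma}
\begin{proof}
Let $d = \lceil n / 2 \rceil$ and $q = 1 / (d + 1)$.
Name the $d$ worst girls $g_{1} \succ \cdots \succ g_{d}$ and call them
\emph{targets}.
The other girls are \emph{spare}; there are at least $d - 1$ of them.
Color the boys black, red, and white, in this order, with probabilities $q$,
$(1 - q)/2$, and $(1 - q)/2$.
A \emph{contender} is a non-black boy who is better than all black boys.
The contenders are $b_{1}, \dots, b_{N}$ for some random $N \geq 0$, and
\DM{} recognizes each of them upon arrival.
The algorithm is as follows.
\begin{itemize}
\item
A white contender of gap $j$ takes $g_{j}$, if she exists and is free.
\item
Every other contender takes any free spare girl, if there is one.
\item
All other boys stay unmatched.
\end{itemize}

Fix $k$ with $1 \leq k \leq d$ and condition on $N = k$.
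We claim that every matched target is satisfied.
Indeed, let $g_{j}$ be matched to $b$.
At most $k - 1 \leq d - 1$ contenders ask for a spare girl, so all contenders
are matched.
A boy better than $b$ is a contender whose gap is at most $j$.
His partner is therefore a spare girl or some $g_{i}$ with $i < j$, and in
both cases she is better than $g_{j}$.

All white contenders lie in gaps $1, \dots, d$, so the number of matched
targets equals the number of maximal runs of white boys in
$b_{1}, \dots, b_{k}$.
Given $N = k$, these $k$ boys are red or white according to independent fair
coins.
A white run starts at $b_{1}$ with probability $1/2$ and at each later boy
with probability $1/4$, so the expected number of runs is $(k + 1) / 4$.

Finally, $N = k$ means that $b_{1}, \dots, b_{k}$ are not black and that
$b_{k + 1}$, if he exists, is black.
As $k \leq d \leq |B|$, we have
$\Pr(N = k) \geq q (1 - q)^{d} > q / e$.
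The expected number of satisfied girls is thus at least
\[
\frac{q}{e} \sum_{k = 1}^{d} \frac{k + 1}{4}
= \frac{d (d + 3)}{8 e (d + 1)}
\geq \frac{n}{16 e} \, . \qedhere
\]
\end{proof}

This completes the proof of Theorem~\ref{theorem:main}.

\section{The Balanced Case}
\label{section:balanced}
It remains to recover the sharper guarantee that \cite{BEFPPS} obtains for
balanced instances.

\begin{corollary} \label{corollary:balanced}
For every $\epsilon > 0$ and all sufficiently large $n = |G| = |B|$, some
conservative algorithm satisfies at least $(1/5 - \epsilon) n$ boys with
probability at least $1 - \epsilon$.
The same holds with girls in place of boys.
\end{corollary}
\begin{proof}
Simulate the algorithm of Lemma~\ref{lemma:boys}, and let $S$ be its set of
named girls.
If the simulation matches the arriving boy to a girl who is actually free, do
the same.
Otherwise match him to the worst free girl.
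This always yields a perfect matching.
When $E$ occurs, the simulation matches all of $S$ and leaves exactly
$n - |S|$ boys unmatched.
By induction on time, these boys take the $n - |S|$ girls outside $S$, who
are the worst ones, and all other boys get their simulated partners.
So the boys satisfied in the simulation remain satisfied.

For the girls, consider a pair $(g, b)$ in a perfect matching.
The boy $b$ is satisfied if and only if no matched pair $(g', b')$ has
$g' \succ g$ and $b' \prec b$.
The girl $g$ is satisfied if and only if no matched pair has $g' \prec g$ and
$b' \succ b$.
Reversing both preference orders exchanges these two conditions.
It therefore suffices to run the above algorithm with both orders reversed.
\end{proof}

All our algorithms can be made deterministic.
For given $|G|$ and $|B|$ there is only one input distribution, so in each
case some fixed choice of the phase lengths does at least as well as the
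random choice.

\begin{thebibliography}{9}

\bibitem{ABP18}
S.~Assadi, E.~Balkanski, and R.~Paes Leme.
\newblock Secretary ranking with minimal inversions.
\newblock arXiv:1811.06444, 2018.

\bibitem{BEFPPS}
Y.~Babichenko, Y.~Emek, M.~Feldman, B.~Patt-Shamir, R.~Peretz, and
R.~Smorodinsky.
\newblock Stable secretaries.
\newblock arXiv:1705.01589, 2017.
\newblock Journal version: \emph{Algorithmica}, 81:3136--3161, 2019.

\bibitem{B84}
F.~T. Bruss.
\newblock A unified approach to a class of best choice problems with an
unknown number of options.
\newblock \emph{Annals of Probability}, 12(3):882--889, 1984.

\bibitem{F89}
T.~S. Ferguson.
\newblock Who solved the secretary problem?
\newblock \emph{Statistical Science}, 4(3):282--289, 1989.

\bibitem{GS62}
D.~Gale and L.~S. Shapley.
\newblock College admissions and the stability of marriage.
\newblock \emph{American Mathematical Monthly}, 69(1):9--15, 1962.

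\end{thebibliography}

\end{document}
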